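\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\T}{\mathsf{T}}

\begin{document}

\title{Spin 1/2 from hopping on any close packing,\\
       and from hopping of any range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\begin{abstract}
Polley obtained the Dirac equation from nearest-neighbour hopping on the simple
cubic lattice with symmetries modulo gauge transformations. The derivation is
extended to all close packings, periodic or not, using local rotations only.
The light cone is found to depend on the mean of the stacking sequence. On
Bravais lattices the restriction to nearest neighbours is removed: every
rotation-invariant continuum limit is static or a Weyl equation, except in one
symmetry class, where Lorentz invariance is shown to fail.
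\end{abstract}
\setcounter{tocdepth}{2}
{\small\tableofcontents}
\newpage
\setcounter{page}{1}

\section{Introduction}

Lattice models give a precise form to the question whether spin and Lorentz
invariance must be added to quantum mechanics or can arise within it. Susskind
\cite{Susskind} showed that a one-component wave function on the simple cubic
lattice can carry two Dirac spinors (see \cite{Creutz,MOY} for recent
accounts). Bialynicki-Birula \cite{BB} obtained the Weyl equation from general
conditions on a two-component automaton. Polley \cite{Polley} proved a converse
to Susskind's construction. If a particle hops to nearest neighbours on the
simple cubic lattice, and if translations and rotations hold modulo gauge
transformations, then its amplitudes are either constant or Susskind's. This
leaves open how much is owed to the particular lattice and to the short range.
Polley ended by asking what happens on other structures, and especially on
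close packings.

Symmetry modulo gauge transformations now has a developed theory, built on
magnetic translations \cite{Zak} and projective symmetry groups \cite{Wen}.
Spin liquids have been classified by it on the cubic Bravais lattices
\cite{SCIR} and on the pyrochlore lattice \cite{LHB}. Chen and Zhao \cite{CZ}
have gone through the invariant fluxes of all arithmetic crystal classes; see
also \cite{ZWZ}. The linear Hamiltonians which a given point-group multiplet
admits are known as well \cite{Manes,Bradlyn}. All of this presupposes a space
group, and most close packings have none. They consist of triangular layers,
each displaced from the previous one in one of two directions $s_j=\pm1$, and
the sequence $(s_j)$ is arbitrary. For constant amplitudes this sequence drops
out of the spectrum \cite{Thorpe,WGS}. It also drops out of the two-dimensional
cones found in finite stacks in \cite{DKM}.

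In this paper I answer Polley's question for all close packings. A close
packing divides space into tetrahedra and octahedra, and I assume only:
\begin{itemize}
\item Hopping is restricted to nearest neighbours.
\item The rotations of any two cells with a common face are symmetries, modulo
      gauge transformations, of the amplitudes on those two cells.
\end{itemize}
Neither translation invariance nor equal magnitudes are postulated. On every
packing other than the face-centred cubic (fcc) one, exactly two equations
remain, up to the scale, sign and zero of the energy. Both exist on fcc too.
One is the scalar equation. The other converges to two copies of the Dirac
equation
\begin{equation}\label{Dirac}
 i\partial_t\Psi=\Big[\sqrt{6+2m^2}\,(\alpha_1p_1+\alpha_2p_2)
                      +\sqrt8\,\alpha_3p_3\Big]\Psi ,\qquad p=-i\nabla ,
\end{equation}
where $m$ is the mean of $(s_j)$, and it has no other low-energy modes. If the
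mean varies with the height, so does the light cone. If no mean exists, limits
of this more general kind still exist along subsequences.

Secondly, I remove the restriction to nearest neighbours. Take any Bravais
lattice and any group $G$ of its point symmetries which singles out no axis.
For hopping of any range, with translations and $G$ holding modulo gauge
transformations, the following is shown:
\begin{itemize}
\item Every continuum limit at a rotation-invariant momentum is static or is
      the Weyl equation, unless the lattice is fcc, $G$ is the rotation group
      of the tetrahedron, and each elementary rhombus carries a quarter of a
      flux quantum.
\item On the simple cubic lattice, Polley's alternative between a scalar and a
      Dirac particle persists, provided nearest-neighbour hops are present and
      $G$ contains an improper element.
\item The exceptional class exists, and it always contains a triplet. For
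      nearest-neighbour hopping this triplet has no light cone.
\end{itemize}
To my knowledge the results on close packings are new. In the second part, the
list of fluxes is a special case of \cite{CZ}, and the matrix forms of doublets
and triplets are those of \cite{Manes,Bradlyn}. What is added there is the
determination of the multiplets which a one-component particle can and must
have, and the solution of the exceptional case.

Section 2 states the assumptions and the meaning of the continuum limit.
Section 3 treats close packings and Section 4 treats Bravais lattices.
Conclusions are drawn in Section 5, and two technical steps are carried out in
the Appendix.

\section{Stating the assumptions}

\subsection{Hopping amplitudes and fluxes\label{fluxes}}

A one-component wave function evolves by
$$
 i\dot\psi(x)=(H\psi)(x)=\sum_y\kappa(x,y)\,\psi(y),\qquad
 \kappa(y,x)=\overline{\kappa(x,y)} .
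$$
A gauge transformation replaces $\kappa(x,y)$ by
$e^{-i\theta(x)}\kappa(x,y)e^{i\theta(y)}$. Amplitudes and gauge
transformations are taken to be independent of time. An isometry $S$ of a set
of sites is a \emph{symmetry modulo gauge transformations} on that set if
$\kappa(Sx,Sy)$ is a gauge transform of $\kappa(x,y)$ there.

The \emph{flux} through an oriented face is the phase factor of the product of
the amplitudes around it. We use two standard facts. On a simply connected
complex, non-zero amplitudes of given magnitudes are determined up to gauge by
the fluxes. On a tiling of space, prescribed fluxes can be realised if and only
if the outward fluxes of each cell have product~1.

\subsection{Local rotations of a close packing\label{local}}

Let $\delta_1,\delta_2,\delta_3$ be the horizontal vectors of length $1/\sqrt3$
at angles $0^\circ,120^\circ,240^\circ$, and let $h=\sqrt{2/3}$. Given
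$s_j=\pm1$, define $S_0=0$ and $S_{j+1}=S_j+s_j$. The sites are the pairs
$(\nu,j)$ with $\nu\in\mathbb Z^3$ and $\nu_1+\nu_2+\nu_3=S_j$. Such a site has
height $jh$ and horizontal position $x(\nu)=\sum_l\nu_l\delta_l$. With $e_l$
the unit vectors of $\mathbb Z^3$, its twelve neighbours are
$$
 (\nu+e_l-e_{l'},j)\quad(l\ne l'),\qquad
 (\nu+s_je_l,j+1),\qquad(\nu-s_{j-1}e_l,j-1).
$$
Constant $s_j$ gives fcc, and alternating $s_j$ gives the hexagonal close
packing (hcp).

The bonds have length 1 and are the edges of a tiling by regular tetrahedra and
octahedra. Two cells with a common face will be called a \emph{double cell}. We
allow amplitudes on sites and on bonds, the latter not all zero, and assume:
\begin{quote}
Every proper rotation which maps a double cell to itself is a symmetry modulo
gauge transformations on that double cell.
\end{quote}
For the tiling by cubes this condition follows from the assumptions of
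\cite{Polley}, and it already yields the two solutions found there. Indeed, the
half-turns make every flux real, and the quarter-turns make the six fluxes of a
cube equal. For close packings a local condition is indispensable, because the
global symmetries of a generic stacking do not relate different layers.

\subsection{Hopping of any range on a Bravais lattice\label{range}}

Let $L$ be a Bravais lattice and $G\subset O(3)$ a group preserving $L$ and
acting irreducibly on $\mathbb R^3$. By the classification of crystal classes,
$L$ is simple cubic (sc), body-centred cubic (bcc) or fcc. Moreover, $G$ lies
in the full cubic group and contains the rotation group $\T$ of the
tetrahedron. The group $\T$ has twelve elements. It is generated by the
half-turns $g_1,g_2,g_3$ about the axes and by $r:(x,y,z)\mapsto(z,x,y)$.

We assume that translations and $G$ are symmetries modulo gauge
transformations, that any two sites are connected by non-zero amplitudes, and
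that $\sum_n|n|\,|\kappa(0,n)|<\infty$.

\subsection{Meaning of the continuum limit\label{limit}}

Lengths are scaled by $a\to0$. The Hamiltonian becomes $H_a=(H-E)/a$, where $E$
is a reference energy. Continuum wave functions $f$ are placed on the lattice
by uniformly bounded linear maps $J_a$ with $\|J_af\|\to\|f\|$. A self-adjoint
operator $D$ is the \emph{continuum limit} if
\begin{equation}\label{conv}
 \sup_{|t|\le t_0}\big\|e^{-itH_a}J_af-J_ae^{-itD}f\big\|\to0
 \qquad\mbox{for all $f$ and $t_0$.}
\end{equation}
The limit is \emph{static} if $D=0$. By the Trotter--Kurtz theorem
\cite[Ch.~1, Thm.~6.1]{EK}, (\ref{conv}) holds if for each $f$ in a core of $D$
there are lattice functions $f_a$ with
\begin{equation}\label{criterion}
 \|f_a-J_af\|\to0,\qquad\|H_af_a-J_aDf\|\to0 .
\end{equation}

\section{Propagation on a close packing}

\subsection{Solving for the hopping amplitudes}

\subsubsection{Evaluating the threefold rotations}

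The $120^\circ$ rotation about the axis of any face preserves both adjoining
cells. It permutes the edges and the vertices of that face. Hence all bond
amplitudes have the same magnitude, and all on-site amplitudes are equal. We
choose the unit and zero of energy so that these values are 1 and 0.

For each cell, these rotations generate a tetrahedral group. The four outward
fluxes of a tetrahedron are therefore equal. Their product is 1, so their value
is a fourth root of unity. The faces of an octahedron form two orbits of four,
with adjacent faces in different orbits, and the outward flux is constant on
each orbit.

Consider the cells between two consecutive layers. Call a tetrahedron standing
or hanging according as its horizontal face is in the lower or the upper layer.
The orbit of the top face of an octahedron contains the three faces which it
shares with standing tetrahedra. All octahedra and standing tetrahedra between
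the two layers are connected through such faces. Thus all standing tetrahedra
have one outward flux $\overline F$. Their bases, and the top faces of all
octahedra, then have upward flux $F$.

Horizontal triangles come in two types, $\{\nu+e_1,\nu+e_2,\nu+e_3\}$ and
$\{\nu-e_1,\nu-e_2,\nu-e_3\}$. The bases and top faces just considered are all
the triangles of one type in the two layers. The hanging tetrahedra give the
same conclusion for the other type. Consequently the upward flux of a
horizontal triangle depends only on its type, throughout the packing. We call
the two values $F_+$ and $F_-$, so that
\begin{equation}\label{fourth}
 F_+^4=F_-^4=1 .
\end{equation}
Every inclined triangle belongs to a tetrahedron, so $F_\pm$ determine all
fluxes.

\subsubsection{Evaluating the half-turns\label{count}}

In fcc every double cell consists of a tetrahedron and an octahedron, and it
has no further rotations. Any other packing has a layer with $s_{j-1}\ne s_j$.
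Each triangle of such a layer separates two cells which are mirror images. A
half-turn about an altitude of the triangle exchanges these cells and reverses
the orientation of the triangle. Hence
\begin{equation}\label{real}
 F_+=\pm1,\qquad F_-=\pm1\qquad\mbox{unless the packing is fcc.}
\end{equation}

Conversely, let $F_\pm$ satisfy these conditions. Give each face of a
tetrahedron the outward flux of its horizontal face. On each orbit of faces of
an octahedron the outward flux is then a constant fourth root of unity. The
product over every cell is 1, so the fluxes can be realised. They are invariant
under the threefold rotations. Real fluxes are also invariant under the
half-turns. For two tetrahedra, all faces carry the sign of the common face.
For two octahedra, the orbit of the common face carries that sign in both
cells, and the other orbit carries the sign of the other type of triangle.

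\emph{Up to gauge transformations, there are thus exactly sixteen solutions on
fcc and exactly four on every other close packing.}

\subsubsection{Writing down the solutions}

The solutions with $F_+=F_-=\pm1$ are $\kappa\equiv\pm1$. For the other real
solutions we use Susskind's signs in the coordinates $\nu$,
$$
 \eta_1(\nu)=1,\qquad\eta_2(\nu)=(-1)^{\nu_1},\qquad
 \eta_3(\nu)=(-1)^{\nu_1+\nu_2},
$$
and put
\begin{align}
 i\dot\psi(\nu,j)={}&\sum_l\eta_l(\nu)
   \big[\psi(\nu+s_je_l,j+1)+\psi(\nu-s_{j-1}e_l,j-1)\big]\nonumber\\
 &+\sum_{l\ne l'}\eta_l(\nu)\,\eta_{l'}(\nu+e_l)\,\psi(\nu+e_l-e_{l'},j).
 \label{hop}
\end{align}
A bond between $\nu$ and $\nu\pm e_l$ has amplitude $\eta_l(\nu)$. A bond
between $\nu\pm e_l$ and $\nu\pm e_{l'}$ has amplitude
$\mp\eta_l(\nu)\eta_{l'}(\nu)$. Every triangle with vertices among
$\nu,\nu\pm e_1,\nu\pm e_2,\nu\pm e_3$ therefore has flux $\mp1$. So
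(\ref{hop}) is the solution $F_\pm=\mp1$, and its negative is the solution
$F_\pm=\pm1$. Within a single layer it is the familiar $\pi$-flux model of the
triangular lattice (see, e.g., \cite{Iqbal}).

Since isometries of the packing permute the solutions, each of them maps the
Hamiltonian of (\ref{hop}) to a gauge transform of $H$ or of $-H$. On fcc, each
of the sixteen solutions has one outward flux for all standing tetrahedra and
one for all hanging tetrahedra. These patterns are invariant under translations
and $\T$, so the twelve additional solutions are covered by Section~4.

\subsection{The constant solution is static}

The twelve bond vectors at any site sum to zero. For $\kappa\equiv1$, Taylor's
formula therefore gives $(H-12)f=O(a^2)$ at every site of the scaled packing,
for smooth $f$ of compact support. By (\ref{criterion}), slowly varying wave
functions have a static limit. This is the option which was set aside on the
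cubic lattice in \cite{Polley}. We continue with (\ref{hop}).

\subsection{Reducing to a chain of layers\label{chain}}

The signs can be traded for Pauli matrices as in \cite{KS}. The matrices
$\Gamma(\nu)=\sigma_1^{\nu_1}\sigma_2^{\nu_2}\sigma_3^{\nu_3}$ satisfy
\begin{equation}\label{Gamma}
 \eta_l(\nu)\,\Gamma(\nu\pm e_l)^\dagger=\Gamma(\nu)^\dagger\sigma_l .
\end{equation}
According to $\nu$ mod 2, each layer splits into four triangular lattices of
spacing 2. On each of them $\Gamma$ is constant, and the four values form an
orthogonal basis of the $2\times2$ matrices. Let $Z$ be the hexagonal Brillouin
zone for spacing 2. By Parseval's formula on the four sublattices,
$$
 \psi(\nu,j)=\int_Zd^2k\;e^{ik\cdot x(\nu)}\,
             \tr\big[\Gamma(\nu)^\dagger\Phi_j(k)\big]
$$
is, up to a constant factor, a unitary correspondence between wave functions
$\psi$ and $2\times2$ matrix functions $\Phi_j(k)$. By (\ref{Gamma}), the
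Hamiltonian acts on each of the two columns $\phi$ of $\Phi$ as
\begin{equation}\label{Hk}
 (H(k)\phi)_j=K\phi_j+A_{s_j}\phi_{j+1}+A_{-s_{j-1}}\phi_{j-1},
\end{equation}
where
$$
 A_\pm=\sum_l\sigma_l\,e^{\pm ik\cdot\delta_l},\qquad K=A_+A_--3 .
$$
The two columns will give the two copies of the Dirac equation, the same number
as on the cubic lattice.

\subsection{Locating the low-energy states}

The Pauli algebra gives $A_+A_-+A_-A_+=6$. Hence
$KA_++A_+K=A_+(A_-A_++A_+A_--6)=0$, and by taking adjoints $K$ anticommutes
with $A_-$ too. Writing $H(k)=K+Y(k)$, we obtain for every stacking
\begin{equation}\label{square}
 H(k)^2=K^2+Y(k)^2,\qquad
 K^2=4\sum_{l<l'}\sin^2\big(k\cdot(\delta_l-\delta_{l'})\big).
\end{equation}
In $Z$ the three arguments are at most $2\pi/3$ in modulus, and their squares
sum to $\frac32|k|^2$. On this range $\sin^2x\ge27x^2/(16\pi^2)$. Thus
$K^2\ge81|k|^2/(8\pi^2)\ge|k|^2$.

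Next we introduce the rotated Pauli matrices
$$
 \Sigma_1=\frac{2\sigma_1-\sigma_2-\sigma_3}{\sqrt6},\qquad
 \Sigma_2=\frac{\sigma_2-\sigma_3}{\sqrt2},\qquad
 \Sigma_3=\frac{\sigma_1+\sigma_2+\sigma_3}{\sqrt3}.
$$
At $k=0$ both $A_+$ and $A_-$ equal $\sqrt3\,\Sigma_3$, so the stacking
disappears. With $k_3$ the momentum conjugate to $j$, we have
$Y(0)=2\sqrt3\,\Sigma_3\cos k_3$. Moreover,
$\|Y(k)-Y(0)\|\le2\sum_l|k\cdot\delta_l|\le\sqrt6\,|k|$. Together with
(\ref{square}) this gives $\|Y(0)\phi\|\le(1+\sqrt6)\|H(k)\phi\|$. As
$1+\sqrt6<2\sqrt3$, we conclude that
\begin{equation}\label{bound}
 |k|\,\|\phi\|\le\|H(k)\phi\|,\qquad
 \|(\cos k_3)\,\phi\|\le\|H(k)\phi\| .
\end{equation}
A normalised state with $\|H\psi\|=O(a)$ therefore has its momenta within
$O(a)$, in root mean square, of the two points $k=0$, $k_3=\mp\pi/2$. The
bounds are the same for all stackings. No stacking can produce low-energy modes
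elsewhere.

\subsection{Obtaining the Dirac equation\label{getDirac}}

The packing may be fixed or may depend on $a$. Let $z_j=ajh$, and let
$s^{(a)}(z)=s_j$ on the interval $I_j=[z_j,z_{j+1})$. We suppose that there is
a measurable function $m$, with $|m|\le1$, such that
\begin{equation}\label{weak}
 \int_0^z\big(s^{(a)}-m\big)\,dz'\to0\qquad\mbox{locally uniformly in }z .
\end{equation}
For a fixed packing with $S_j/j\to m$ as $j\to\pm\infty$, this holds with
constant $m$. Periodic stackings are of this kind, and so is almost every
stacking drawn from a stationary ergodic process. For arbitrary packings,
(\ref{weak}) holds along a subsequence of any sequence $a\to0$, by the
Arzel\`a--Ascoli theorem.

We expand about the two points found above, putting $k=ap$ and
$\phi_j=(-i\tau)^j\chi_j$ with $\tau=\pm1$. The matrix
$$
 B=\sum_l(p\cdot\delta_l)\,\sigma_l=(\Sigma_1p_1+\Sigma_2p_2)/\sqrt2
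$$
anticommutes with $\Sigma_3$, and
$$
 A_\pm=\sqrt3\,\Sigma_3\pm iaB+O(a^2),\qquad K=2\sqrt3\,iaB\Sigma_3+O(a^2).
$$
Up to an operator of norm $O(a)$, uniformly in the stacking, $H(ap)/a$ thus
maps $\chi$ to
\begin{equation}\label{expanded}
 2\sqrt3\,iB\Sigma_3\chi_j
 -i\tau\sqrt3\,\Sigma_3\frac{\chi_{j+1}-\chi_{j-1}}a
 +\tau B\,(s_j\chi_{j+1}+s_{j-1}\chi_{j-1}).
\end{equation}
The last term fluctuates from layer to layer and is as large as the others.
It is proved in the Appendix that $s_j$ may nevertheless be replaced by $m$.
Since $2\sqrt3\,h=\sqrt8$, the result is as follows.

\emph{Under condition (\ref{weak}), equation (\ref{hop}) converges in the sense
of (\ref{conv}), with $E=0$, to two copies of $D_+\oplus D_-$, where}
\begin{equation}\label{Dtau}
 D_\tau=\tau\Big[\sqrt8\,\Sigma_3\,p_3
        +2B\,\big(m(z)+i\tau\sqrt3\,\Sigma_3\big)\Big].
\end{equation}

To identify this operator, write $m+i\sqrt3=\sqrt{3+m^2}\,e^{i\vartheta}$. Then
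$$
 B\,(m+i\tau\sqrt3\,\Sigma_3)
 =\sqrt{3+m^2}\;e^{-i\tau\vartheta\Sigma_3/2}\,B\,e^{i\tau\vartheta\Sigma_3/2}.
$$
We rotate the continuum wave functions by
$\Psi_\tau=e^{i\tau\vartheta\Sigma_3/2}f_\tau$ and set
$\alpha_l=\Sigma_l\oplus(-\Sigma_l)$. These are the Dirac matrices in the
chiral representation. For constant $m$ we obtain equation (\ref{Dirac}). It is
isotropic when $m=\pm1$, as for fcc. For hcp and for unbiased random stacking,
the horizontal speed is $\sqrt3/2$ times the vertical one. A constant rescaling
of the height gives the standard Dirac equation in every case.

If $m(z)$ is continuously differentiable, the same rotation gives
$$
 i\partial_t\Psi=\Big[\sqrt{6+2m(z)^2}\,(\alpha_1p_1+\alpha_2p_2)
   +\sqrt8\,\alpha_3p_3-\sqrt2\,\vartheta'(z)\Big]\Psi .
$$
The particle now moves in an electrostatic potential $-\sqrt2\,\vartheta'$, and
its light cones are those of the metric
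$dt^2-(dx^2+dy^2)/(6+2m(z)^2)-dz^2/8$.

\subsection{Adding a mass}

As in \cite{Susskind,Polley}, a mass can be introduced by an alternating
perturbation which weakly breaks the symmetry. Let $m$ be constant. We add the
on-site amplitude $aM(-1)^j\cos\vartheta$, and we multiply the amplitudes
between layers $j$ and $j+1$ by
$$
 1-aM(-1)^j\,\frac{\sin\vartheta}{2\sqrt3}.
$$
This adds a uniformly bounded operator to $H_a$. For smooth $f$, it maps
$(-i\tau)^jf(z_j)$ to
$$
 (i\tau)^jM\,(\cos\vartheta+i\tau\sin\vartheta\,\Sigma_3)\,f(z_j)+O(a).
$$
Criterion (\ref{criterion}) therefore holds with the same $f_a$ as before. The
limit acquires the coupling $Me^{i\tau\vartheta\Sigma_3}$ from $f_\tau$ to
$f_{-\tau}$. After the rotation this is $M\beta$, where $\beta$ exchanges
$\Psi_+$ and $\Psi_-$. So (\ref{Dirac}) acquires the Dirac mass term, with no
increase in the number of components.

\section{Propagation of any range on a Bravais lattice}

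\subsection{The algebra of hops}

We now adopt the assumptions of Section \ref{range}. Each symmetry, combined
with its gauge transformation, is a unitary operator commuting with $H$. This
operator is unique up to a constant, because the sites are connected and so a
diagonal operator commuting with $H$ is constant. The translation operators
thus satisfy $U_xU_y\propto U_{x+y}$. For $g\in G$ we normalise by
$U_g|0\rangle=|0\rangle$, where $|0\rangle$ is the state at the origin. Then
$U_gU_{g'}=U_{gg'}$. We abbreviate $U_gXU_g^{-1}$ by $g(X)$.

Define unitary operators $X_n$ by $X_nU_y|0\rangle=U_yU_{-n}|0\rangle$. They
commute with all $U_x$, and $(X_n\psi)(x)$ is a phase factor times $\psi(x+n)$.
An operator commuting with all $U_x$ is determined by its action on
$|0\rangle$. It follows that
$$
 X_nX_{n'}\propto X_{n+n'},\quad X_n^\dagger\propto X_{-n},\quad
 g(X_n)\propto X_{gn},\quad H=\sum_nh_nX_n,
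$$
with $|h_n|=|\kappa(0,n)|$ and $g(h_nX_n)=h_{gn}X_{gn}$.

\subsection{Finding the possible fluxes}

\subsubsection{Evaluating the tetrahedral rotations}

Write $X_nX_{n'}=\omega(n,n')X_{n'}X_n$. The function $\omega$ is
multiplicative in each argument and invariant under $G$, and $\omega(n,n)=1$.

The bcc lattice is generated by four vectors $b_0,\dots,b_3$ which point to the
corners of a tetrahedron and sum to zero. Since $\T$ is transitive on ordered
pairs of them, $\omega$ has a single value $q=q^{-1}$ on these pairs. Also
$q^3=\omega(b_0,b_1+b_2+b_3)=1$, so $q=1$.

On sc we use the basis $n_l=e_l$. On fcc we use $n_1=(0,1,1)$, $n_2=(1,0,1)$,
$n_3=(1,1,0)$. In both cases $r$ permutes the basis cyclically. We can choose
unitary $u_l\propto X_{n_l}$ with
\begin{equation}\label{algebra}
 r(u_l)=u_{l+1},\qquad u_lu_{l+1}=q\,u_{l+1}u_l\qquad(l\mbox{ mod }3).
\end{equation}
On sc, the half-turn $g_1$ gives $q=\omega(n_1,-n_2)=q^{-1}$. On fcc, $g_3$
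maps $(n_1,n_2,n_3)$ to $(n_2-n_3,n_1-n_3,-n_3)$, which gives $q=q^{-3}$. Thus
\begin{equation}\label{qlist}
 q=1\ \mbox{(bcc)},\qquad q^2=1\ \mbox{(sc)},\qquad q^4=1\ \mbox{(fcc)}.
\end{equation}
For the fcc solutions of Section \ref{count}, $q$ is the flux through a rhombus
of two coplanar triangles, which is $(F_+F_-)^{\pm1}$. So all four values
occur.

We also need the action of the half-turns on the $u_l$. On sc, fix their common
phase by $g_3(u_1)=u_1^\dagger$. Since $g_1$ is an involution fixing $n_1$, we
have $g_1(u_1)=\epsilon u_1$ with $\epsilon=\pm1$. Using $g_2=g_1g_3$ and
$rg_lr^{-1}=g_{l+1}$ we find
\begin{equation}\label{scaction}
 g_1:\ (u_1,u_2,u_3)\mapsto(\epsilon u_1,\;u_2^\dagger,\;\epsilon u_3^\dagger).
\end{equation}

On fcc, fix the phase by $g_3(u_3)=u_3^\dagger$, and define $\mu$ by
$g_3(u_1)=\mu u_2u_3^\dagger$. The group $\T$ permutes the twelve shortest
vectors simply transitively. Hence every invariant hermitian combination of the
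corresponding $X_n$ is a real multiple of
\begin{equation}\label{H1}
 H_1=\sum_{g\in\T}g(u_3)
    =\sum_l\big(u_l+\mu\,u_lu_{l+1}^\dagger\big)+\mbox{h.c.}
\end{equation}
This operator is available whether or not $H$ contains nearest-neighbour hops.
As $g_3$ permutes its terms,
\begin{equation}\label{fccaction}
 g_3:\ (u_1,u_2,u_3)\mapsto
 (\mu u_2u_3^\dagger,\;\bar\mu u_1u_3^\dagger,\;u_3^\dagger).
\end{equation}
The term $\mu u_1u_2^\dagger$ must go to its adjoint. By (\ref{fccaction}) it
goes to $\mu^3u_2u_1^\dagger$, so $\mu^4=1$.

\subsubsection{Evaluating further symmetries of fcc\label{further}}

Let $g_0$ be the reflection exchanging the first two coordinates. If $G\ne\T$,
then $G$ contains $g_0$, $-g_0$ or the inversion. In the first two cases
$\omega(n_1,n_2)=\omega(n_2,n_1)$, so $q^2=1$. The inversion commutes with $\T$
and therefore maps $H_1$ to $\pm H_1$. It then maps $u_l$ to $\pm u_l^\dagger$,
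and $\mu u_1u_2^\dagger$ to $\mu u_1^\dagger u_2=\mu\bar q\,u_2u_1^\dagger$.
The latter must equal $\pm\bar\mu u_2u_1^\dagger$, so $q=\pm\mu^2$ is again
real. Hence $q=\pm i$ requires $G=\T$, in agreement with the obstruction found
in \cite{CZ}.

If $G$ contains all rotations of the cube and nearest-neighbour hops are
present, then $-g_0$ preserves $H_1$. It fixes $n_1-n_2$ and maps
$u_1u_2^\dagger$ to $u_2^\dagger u_1=q\,u_1u_2^\dagger$, so $q=1$. Taken
literally, the assumptions of \cite{Polley} thus allow only commuting hops on
fcc and bcc.

\subsection{Symmetric continuum limits\label{symlim}}

Let $N=1$, 2 or 4 be the order of $q$. Let $R$ be the lattice of those $n$ for
which $X_n$ commutes with all hops. In an irreducible unitary representation
$\rho$ of the hops, the central elements $u_l^N$ and $u_1u_2u_3$ are numbers.
Then $u_1,u_2$ are multiples of the $N\times N$ clock and shift matrices, and
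those numbers determine $\rho$ up to equivalence. All irreducible
representations arise from one of them as $X_n\mapsto e^{ik\cdot n}\rho(X_n)$.
Choosing $\rho$ is choosing an origin in momentum space.

For $n\notin R$ the matrix $\rho(X_n)$ is conjugate to a different multiple of
itself and so is traceless. Taking one $n$ from each coset of $R$, we get an
orthogonal basis of the $N\times N$ matrices. As in Section \ref{chain}, the
formula
$$
 \langle0|X_x\psi\rangle=\int d^3k\;e^{ik\cdot x}\,
                         \tr\big[\rho(X_x)\Phi(k)\big],
$$
integrated over the Brillouin zone of $R$, is unitary up to a constant. The
Hamiltonian acts on each of the $N$ columns of $\Phi$ by the continuously
differentiable matrix
$$
 H(k)=\sum_nh_n\,e^{ik\cdot n}\rho(X_n).
$$
Let $E$ be an eigenvalue of $H(0)$, with projector $P$. Wave packets near $k=0$
in this eigenspace have the continuum limit
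\begin{equation}\label{Dp}
 D(p)=P\,\big(p\cdot\nabla H(0)\big)\,P .
\end{equation}
Indeed, for fixed $p$ and $f=Pf$, criterion (\ref{criterion}) holds for
$(H(ap)-E)/a$ with
$$
 f_a=f-a\,(H(0)-E)^{-1}(1-P)\big(p\cdot\nabla H(0)\big)f .
$$
Dominated convergence in $p$ then gives (\ref{conv}).

Such a limit inherits the rotations when the point $\rho$ is fixed by them,
that is, when $\rho(g(X))=V_g\,\rho(X)V_g^{-1}$ for all $g\in\T$ with unitary
$V_g$. We call these points and limits \emph{symmetric}. Both limits considered
in \cite{Polley} are of this kind. At a symmetric point,
\begin{equation}\label{covariance}
 V_gH(k)V_g^{-1}=H(gk),\qquad V_gD(p)V_g^{-1}=D(gp).
\end{equation}
The $V_g$ form a projective representation of $\T$, which lifts to the binary
tetrahedral group. By the character table of that group there are two
possibilities. Either the representation is a sum of \emph{doublets}, each
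equal to spin 1/2 up to phases. Or it is a sum of vector \emph{triplets} and of
\emph{singlets}, the half-turns acting trivially on the latter.

\subsection{Obtaining the Weyl and Dirac equations}

Suppose $N\le2$. If there are only singlets, (\ref{covariance}) and
$p+g_1p+g_2p+g_3p=0$ give $D=0$. Otherwise there is a single doublet. In a
suitable basis $V_g(\sigma\cdot v)V_g^{-1}=\sigma\cdot gv$, and we can write
$D(p)=b\cdot p+\sigma\cdot Cp$. By (\ref{covariance}), the vector $b$ is
invariant and the real matrix $C$ commutes with $\T$. Hence $b=0$, $C$ is a
multiple of the identity, and
\begin{equation}\label{Weyl}
 D(p)=c\;\sigma\cdot p .
\end{equation}
With (\ref{qlist}) and Section \ref{further} we have shown:

\emph{Unless $L$ is fcc, $G=\T$ and $q=\pm i$, every symmetric continuum limit
is static or consists of two copies of the Weyl equation (\ref{Weyl}). For
$q=1$ it is static.}

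For $q=-1$ a doublet is always present. On sc take
$\rho_\pm(u_l)=\mp i\sigma_l$, and on fcc take $\rho(u_l)=-i\mu\sigma_l$. Then
$r$ permutes the $\sigma_l$ cyclically, while (\ref{scaction}) and
(\ref{fccaction}) map $(\sigma_1,\sigma_2,\sigma_3)$ to
$$
 (\epsilon\sigma_1,-\sigma_2,-\epsilon\sigma_3)\qquad\mbox{and}\qquad
 (-\sigma_1,\mu^2\sigma_2,-\mu^2\sigma_3),
$$
respectively. These maps are non-trivial rotations of the Pauli matrices, so
the points are symmetric and carry doublets. The speed $c$ is linear in the
$h_n$ and may vanish. For $G=\T$ it takes every real value (see the Appendix),
so it vanishes only on a hyperplane.

Now let $L$ be sc with $q=-1$, and let nearest-neighbour hops be present. Their
invariance forces $\epsilon=1$. They form a real multiple of Susskind's
operator $H_S=\sum_l(u_l+u_l^\dagger)$. Every irreducible representation has
the form $u_l\mapsto\lambda_l\sigma_l$, and $H_S$ vanishes in it only if all
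$\lambda_l=\pm i$. Up to equivalence this leaves $\rho_+$ and $\rho_-$. Near
these points $H_S(k)=\pm2\sum_l\sigma_l\sin k_l$.

Suppose that $g\in G$ is improper. It preserves $H_S$ and so permutes the two
points. Thus, for one of the two signs, there is a unitary $V$ with
$$
 V\,H^{\rho_+}(k)\,V^{-1}=H^{\rho_\pm}(gk),
$$
and the same relation holds for $H_S$. For $H_S$ it gives
$V(\sigma\cdot p)V^{-1}=\pm\sigma\cdot gp$. Conjugation can only produce a
proper rotation, so the lower sign applies. The relation for $H$ then shows
that the two doublets have the same energy and opposite values of $c$.

\emph{For hopping of any range, the two doublets thus combine into two copies
of the massless Dirac equation, $i\partial_t\Psi=c\,\alpha\cdot p\,\Psi$.}
Adding $\lambda H_S$ to $H$ changes $c$ by $2\lambda$, so $c$ vanishes for at
most one value of the nearest-neighbour amplitude.

The improper element is needed here. Without it, we could add the $G$-average
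of $u_1u_2u_3+\mbox{h.c.}$, which equals $\mp2$ at $\rho_\pm$ and separates the
two energies.

\subsection{The exceptional class}

\subsubsection{Finding the multiplets}

Let $q=\pm i$. Relabelling the sites by $g_0$ replaces $q$ by $\bar q$.
Relabelling by the inversion keeps $q$ and replaces $\mu$ by $q\bar\mu$. The
substitution $u_l\to-u_l$ reverses the sign of $\mu$. We may therefore take
$q=i$ and $\mu=1$. Then
\begin{equation}\label{factor}
 H_1=(1+Q)(1+Q)^\dagger-4,\qquad Q=u_1+u_2+u_3 .
\end{equation}
A representation is specified by the phase factors $\zeta_l=u_l^4$ and
$\xi=u_1u_2u_3$, subject to $\xi^4=-\zeta_1\zeta_2\zeta_3$. The rotation $r$
permutes the $\zeta_l$ and fixes $\xi$. By (\ref{fccaction}), $g_3$ maps
$(\zeta_1,\zeta_2,\zeta_3,\xi)$ to
$(-\zeta_2/\zeta_3,-\zeta_1/\zeta_3,1/\zeta_3,-\xi/\zeta_3)$. So there are four
symmetric points, given by $\zeta_l=-1$ and $\xi^4=1$.

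We identify their multiplets from traces of powers of $H_1$. Only walks ending
in $R$ contribute, and $R$ consists of the vectors whose coordinates are even
and congruent mod 4. Thus $\tr H_1=0$ and $\tr H_1^2=48$. In three steps, the
only points of $R$ that can be reached are 0 and $(\pm2,\pm2,\pm2)$.

The triples of steps which sum to 0 are the four images under $\T$ of
$\{n_1-n_2,n_2,-n_1\}$, and their negatives. The six ordered products of
$u_1u_2^\dagger,u_2,u_1^\dagger$ sum to $3(1-i)$. The remaining triples are the
four images of $\{n_1,n_2,n_3\}$, and their negatives. The six ordered products
of $u_1,u_2,u_3$ sum to $3(1-i)\xi$. At a symmetric point the images contribute
equally, and the negatives contribute the complex conjugates. Hence
$$
 \tr H_1^3=96\,\re\big[(1-i)(1+\xi)\big]=
 \begin{cases}192,&\xi=1,\ i,\\ 0,&\xi=-1,\ -i.\end{cases}
$$
Four singlets are impossible, since $g_3$ changes $u_3$ to
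$u_3^\dagger\ne u_3$. By the first two traces, two doublets would have energies
$\pm2\sqrt3$ and give $\tr H_1^3=0$. A singlet and a triplet would have
energies $\pm6$ and $\mp2$ and give $\tr H_1^3=\pm192$. Therefore the points
$\xi=-1,-i$ carry two doublets. The points $\xi=1,i$ carry a singlet and a
triplet, with $H_1=-2$ on the triplet. The $V_g$ do not depend on the
coefficients $h_n$, so every Hamiltonian of this class has these multiplets.

\subsubsection{Propagation of the triplet}

Suppose that the triplet is not accidentally degenerate with the singlet. In a
Cartesian basis, (\ref{covariance}) gives, for some complex $w$,
\begin{equation}\label{triplet}
 D(p)=\begin{pmatrix}0&wp_3&\bar wp_2\\ \bar wp_3&0&wp_1\\
                     wp_2&\bar wp_1&0\end{pmatrix},
\end{equation}
whose characteristic polynomial is $E^3-|w|^2|p|^2E-2\re(w^3)\,p_1p_2p_3$.

We determine this polynomial for $H_1$ at $\xi=1$. Along $k=\theta(1,1,1)$,
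each $u_l$ is multiplied by $e^{2i\theta}$. This line meets the point $\xi=i$
at $\theta=-\pi/4$ and the point $\xi=-1$ at $\theta=\pi/2$. The same matrix
$V_r$ serves all along it. On a triplet $V_r$ has three distinct eigenvalues,
and the singlet repeats one of them. Thus $V_r$ has two simple eigenvalues, and
their eigenvectors lie in the triplet both at $\theta=0$ and at
$\theta=-\pi/4$.

Each of these two vectors is also an eigenvector of $Q$ and $Q^\dagger$, which
commute with $V_r$. Let $\lambda$ be its eigenvalue for $Q$. By (\ref{factor}),
its energy is $|1+e^{2i\theta}\lambda|^2-4$. This equals $-2$ at both points,
so
$$
 2\re\lambda=2\im\lambda=1-|\lambda|^2,\qquad
 \lambda=(1+i)\,\frac{-1\pm\sqrt3}2 .
$$
At $\theta=\pi/2$ the two vectors lie in different doublets, because $V_r$ has
distinct eigenvalues on a doublet. Their energies differ there, so both signs
occur. The slopes at $\theta=0$ are $-4\im\lambda=2\mp2\sqrt3$. As $D$ is
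traceless, the third eigenvalue of $D(1,1,1)$ is $-4$. This gives $|w|^2=8$ and
$\re(w^3)=16$, so the dispersion relation is
\begin{equation}\label{cubic}
 E^3-8\,|p|^2E-32\,p_1p_2p_3=0 .
\end{equation}

This cubic is irreducible. Otherwise it would have between one and three linear
factors $E-b\cdot p$, permuted by $\T$. A subgroup of $\T$ of index at most
three contains all half-turns, so $b=0$. But $E$ is not a factor. Hence
(\ref{cubic}) contains no quadratic light cone, for any choice of metric.
\emph{The exceptional class thus has a nearest-neighbour model with a symmetric
limit which is neither static nor Lorentz invariant.}

With hops of longer range, $w$ takes every complex value (see the Appendix).
When $w=-ic$ with real $c$, (\ref{triplet}) gives
$i\partial_tf=c\,\nabla\times f$. These are Maxwell's evolution equations for
$f=\mathbf E+i\mathbf B$. They can therefore be obtained from a one-component
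particle by tuning one real parameter.

\section{Conclusions}

The emergence of spin 1/2 found in \cite{Polley} does not depend on a cubic
arrangement of sites, or even on periodicity. On each of the uncountably many
close packings other than fcc, local rotations leave a single alternative to
the scalar equation, up to sign. That alternative exists on fcc too, and it
converges to the Dirac equation. Of the whole stacking sequence, only the local
mean survives in the limit.

On Bravais lattices the outcome does not depend on the range of hopping either.
Outside one class, the algebra of hops has representations of dimension at most
two, and this leaves room only for spin 0 and spin 1/2. The quarter-flux class
on fcc shows that the exception cannot be removed.

Two restrictions remain. On close packings only nearest neighbours have been
treated. On Bravais lattices nothing has been claimed about band crossings at
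momenta which the rotations do not fix.

\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

\subsection*{Stacking fluctuations averaged out}

We prove (\ref{Dtau}) by means of a corrector, a device from homogenisation
theory \cite{BLP}. Fix the horizontal momentum $p$. For
$f_\pm\in L^2(\mathbb R;\mathbb C^2)$ define
$$
 (J_af)_j=(ah)^{-1/2}\sum_{\tau=\pm1}(-i\tau)^j\int_{I_j}f_\tau(z)\,dz .
$$
Then $\|J_a\|\le\sqrt2$. In $\|J_af\|^2$ the cross terms carry a factor
$(-1)^j$, so their sum tends to zero for smooth $f$ of compact support. By
density, $\|J_af\|\to\|f\|$ for all $f$.

At fixed $p$, the operator $D_\tau$ is $-i\tau\sqrt8\,\Sigma_3\partial_z$ plus
a bounded hermitian multiplication operator. It is therefore self-adjoint, and
smooth functions of compact support form a core. By linearity it suffices to
verify (\ref{criterion}) for one $\tau$ and one such function $f$.

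Let $m_j$ be the average of $m$ over $I_j$, and put
$$
 W_j=\frac1h\int_0^{z_j}\big(s^{(a)}-m\big)\,dz,\qquad\mbox{so that}\qquad
 W_{j+1}-W_j=a\,(s_j-m_j).
$$
Let $\varepsilon=a+\max|W_j|$, the maximum being taken over $z_j$ in a fixed
bounded neighbourhood of the support of $f$. By (\ref{weak}),
$\varepsilon\to0$. We choose
$$
 (f_a)_j=(ah)^{1/2}(-i\tau)^j\chi_j,\qquad
 \chi_j=(1+W_jC)\,f(z_j),\qquad C=-\frac i{\sqrt3}\,\Sigma_3B .
$$
Only $O(1/a)$ layers contribute, so a uniform error $O(\varepsilon)$ in
$\chi_j$ has norm $O(\varepsilon)$. In particular
$\|f_a-J_af\|=O(\varepsilon)$. Furthermore,
$$
 \frac{\chi_{j+1}-\chi_{j-1}}a
 =2hf'(z_j)+(s_j+s_{j-1}-m_j-m_{j-1})\,Cf(z_j)+O(\varepsilon).
$$
We insert this in (\ref{expanded}). Since $-i\tau\sqrt3\,\Sigma_3C=-\tau B$,
the terms containing $s_j+s_{j-1}$ cancel, and there remains
$$
 2\sqrt3\,iB\Sigma_3f(z_j)-i\tau\sqrt8\,\Sigma_3f'(z_j)
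 +\tau(m_j+m_{j-1})Bf(z_j)+O(\varepsilon).
$$
This differs from the average of $D_\tau f$ over $I_j$ by
$\tau(m_{j-1}-m_j)Bf(z_j)+O(\varepsilon)$. By the Cauchy--Schwarz inequality,
the first of these terms contributes a squared norm of at most a constant times
$$
 \int|m(z-ah)-m(z)|^2\,dz ,
$$
taken over a fixed bounded interval. This tends to zero, since translations are
continuous in $L^2$. Thus (\ref{criterion}) holds, and with it (\ref{conv}),
for each $p$.

For a three-dimensional wave function with horizontal Fourier transform
$\hat f(p,z)$, we take the column $\phi(ap)=a^{-1}J_a\hat f(p,\cdot)$ for
$ap\in Z$. The region $Z/a$ exhausts the plane as $a\to0$. For each $p$ the
left-hand side of (\ref{conv}) tends to zero and is bounded by
$2\sqrt2\,\|\hat f(p,\cdot)\|$. Dominated convergence completes the proof.

\subsection*{All allowed speeds attained}

Let $G=\T$ and let $\rho$ be a symmetric point. Let $\Delta(p)$ be any
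hermitian $N\times N$ matrix, linear in $p$, with
$V_g\Delta(p)V_g^{-1}=\Delta(gp)$. We show that $\Delta(p)$ can be added to
$p\cdot\nabla H(0)$ by hops of finite range, with no change in $H(0)$.

For $n\in L$ and $v\in R$, the matrix $\rho(X_v)$ is a number, and the operator
$X_n(X_v-\rho(X_v))$ is represented by
$$
 e^{ik\cdot n}\,(e^{ik\cdot v}-1)\,\rho(X_v)\,\rho(X_n).
$$
This vanishes at $k=0$ and has the linear term
$i(k\cdot v)\rho(X_v)\rho(X_n)$. The vectors $v$ span $\mathbb R^3$ and the
$\rho(X_n)$ span all matrices. So a finite combination of these operators has
value 0 and linear term $\Delta$. Both properties survive taking the hermitian
part and averaging over $\T$. Each $n$ can be chosen arbitrarily far out in its
coset of $R$. We can therefore leave untouched a finite set of hops which
connects the lattice, and the assumptions of Section \ref{range} remain valid.
It follows that $c$ in (\ref{Weyl}) and $w$ in (\ref{triplet}) take all real
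and all complex values, respectively.

\end{document}
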